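\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\ee}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\cut}{\mathcal{S}_{\partial e}}
\newcommand{\bbx}{\boldsymbol{X}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Sparse hypergraphs with uniformly integrable models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Key words}: sparse hypergraphs, removal lemma, counting lemma, uniform integrability.}

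\begin{abstract}
We prove relative counting and removal lemmas for sparse hypergraphs modelled on uniformly integrable functions. They contain the lemmas of Dodos, Kanellopoulos and Karageorgos for $L_p$ models with $p>1$. For nonnegative models, conditions on the $2$-blow-up suffice, whereas the blow-ups required before grow without bound as $p\to1$. We also give a necessary and sufficient condition for the counting lemma, and examples which show that our moment conditions are sharp.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent 1.1. A relative removal lemma carries the hypergraph removal lemma over to the subhypergraphs of a sparse host. Dodos, Kanellopoulos and Karageorgos \cite{DKK} proved such a lemma for hosts which resemble a function in $L_p$ with $p>1$. Their hypotheses involve moments of order at least $2p/(p-1)$, and so they degenerate as $p\to1$. We show that hypotheses independent of $p$ are enough, and that the bound in $L_p$ can be relaxed to uniform integrability.
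\medskip

\noindent 1.2. The subject goes back to the relative Szemer\'edi theorem of Green and Tao \cite{GT1} and to its hypergraph version, due to Tao \cite{Tao2}. Conlon, Fox and Zhao \cite{CFZ} showed that, in order to remove the copies of a hypergraph $\calh$, it suffices that every subhypergraph of the $2$-blow-up of $\calh$ has normalized density $1+o(1)$ in the host. In these results the host resembles the constant function $1$.

Unbounded models arise in the theory of sparse graph limits of Borgs, Chayes, Cohn and Zhao \cite{BCCZ}, where uniform integrability takes the place of the endpoint $p=1$ (see also \cite{Me}). Being close to a model in the cut norm gives no counting lemma by itself \cite{BCCZ,SSTZ}, so some further hypothesis is always needed.
\medskip

\noindent 1.3. Let $n\ge r\ge2$ and $[n]=\{1,\dots,n\}$. An \emph{$r$-uniform hypergraph system} \cite{Tao1} consists of probability spaces $(X_i,\Sigma_i,\mu_i)$, $i\in[n]$, and a nonempty $r$-uniform hypergraph $\calh$ on $[n]$. We write $(\bbx,\bmu)$ for the product of these spaces and $(\bbx_e,\bmu_e)$ for the product over $i\in e$. The coordinates in $e$ generate a $\sigma$-algebra $\calb_e$ on $\bbx$, and we identify functions on $\bbx_e$ with $\calb_e$-measurable functions. When no measure is displayed, an integral is taken over all variables. Integrals which appear in hypotheses are assumed to converge absolutely.

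For $e\in\calh$ let $\cut$ consist of the sets $\bigcap_{v\in e}A_v$ with $A_v\in\calb_{e\setminus\{v\}}$. The \emph{cut norm} of a function $u$ on $\bbx_e$ is $\|u\|_{\cut}=\sup_{A\in\cut}|\int_Au|$. Given $(x^{(0)},x^{(1)})\in\bbx^2$ and $\sigma\in\{0,1\}^e$, put $x_e^{(\sigma)}=(x_i^{(\sigma_i)})_{i\in e}$. The pairs $(e,\sigma)$ are the edges of the \emph{$2$-blow-up} of $\calh$, and the $\ell$-blow-up is defined in the same way from $\ell$ copies of each variable. We set
\[ u^{\square}(x^{(0)},x^{(1)})=\prod_{\sigma\in\{0,1\}^e}u(x_e^{(\sigma)}). \]
For a family $g=\langle g_e:e\in\calh\rangle$, where $g_e$ is a function on $\bbx_e$, let
\[ \Lambda(g)=\int\prod_{e\in\calh}g_e \quad\text{and}\quad M_e(g)=\int\prod_{e'\in\calh\setminus\{e\}}g_{e'}\,d\bmu_{[n]\setminus e}. \]
A \emph{majorant} is a family $\nu$ of nonnegative functions such that $\Lambda(\bar\nu)<\infty$, where $\bar\nu_e=1+\nu_e$. A family $g$ is \emph{dominated} if $0\le g_e\le\bar\nu_e$ for every $e$, and then $M_e(g)$ is called a \emph{marginal at $e$}. The constant function $1$ is a marginal, and the largest marginal is
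\[ V_e=M_e(\bar\nu). \]

\noindent 1.4. We recall the result of \cite{DKK}. Let $C\ge1$ and $1<p\le\infty$, let $q$ be the conjugate exponent of $p$, and let $\ell$ be the least even integer with $\ell\ge2q+(1-1/C)+1/p$. A majorant is \emph{$(C,\eta,p)$-pseudorandom} if the following hold for every $e\in\calh$.
\begin{enumerate}
\item[(C1)] $\int\prod_{e'\in\calg}\nu_{e'}\ge1-\eta$ for every $\calg\subseteq\calh$.
\item[(C2)] There is a function $\psi_e$ on $\bbx_e$ with $\|\psi_e\|_{L_p}\le C$ and $\|\nu_e-\psi_e\|_{\cut}\le\eta$ such that $|\int(\nu_e-\psi_e)M_e(g)M_e(g')|\le\eta$ whenever each of the functions $g_{e'},g'_{e'}$ is nonnegative and bounded either by $\nu_{e'}$ or by $1$.
\item[(C3)] For every $\calg\subseteq\calh\setminus\{e\}$ the function $\nu_{e,\calg}=\int\prod_{e'\in\calg}\nu_{e'}\,d\bmu_{[n]\setminus e}$ satisfies $\int\nu_{e,\calg}^{\ell}\le C+\eta$.
\end{enumerate}
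Theorem 2.2 of \cite{DKK} is the removal lemma relative to these majorants, on spaces with small atoms; examples are given in \cite{DKK2}. By \cite[Proposition 6.4]{DKK}, pseudorandomness follows from two conditions on densities.
\begin{enumerate}
\item[(P1)] For every subhypergraph of the $\ell$-blow-up of $\calh$, the integral of the corresponding product of the functions $\nu_e$ lies in $[1-\eta,C+\eta]$.
\item[(P2)] For every $e$ there is $\psi_e$ with $\|\psi_e\|_{L_p}\le C$ such that
\[ \Big|\int(\nu_e-\psi_e)^{\square}\prod_{(e',\sigma)\in E}\nu_{e'}(x_{e'}^{(\sigma)})\Big|\le\eta \]
for every set $E$ of edges $(e',\sigma)$ of the $2$-blow-up with $e'\ne e$.
\end{enumerate}
Unless $(C,p)=(1,\infty)$, we have $\ell>2q$. For the triangle and $p=2$, for instance, (P1) concerns the subgraphs of $K_{6,6,6}$.
\medskip

\noindent 1.5. A \emph{modulus} is a nondecreasing function $\omega\colon[0,\infty]\to[0,\infty]$ with $\omega(t)\to0$ as $t\to0$. A function $\psi$ is \emph{$\omega$-integrable} if
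\[ \int(|\psi|-t)_+\le\omega(1/t)\quad\text{for every }t>0. \]
A class of functions is uniformly integrable exactly when its members are $\omega$-integrable for a common $\omega$. This holds for every ball of $L_p$ with $p>1$, and also for every ball of $L\log L$. Here are the majorants that we study.

\begin{defn}\label{d:adm}
Let $C\ge1$, let $0<\eta\le1$ and let $\omega$ be a modulus. A majorant $\nu$ is \emph{$(C,\eta,\omega)$-admissible} if there are $\omega$-integrable functions $\psi_e$ on $\bbx_e$, called \emph{models}, for which at least one of the following conditions holds.
\begin{enumerate}
\item[(I)] For every $e\in\calh$ we have $\psi_e\ge0$, and
\begin{gather}
\int\prod_{e'\in\calh}\bar\nu_{e'}^{\square}\le C,\label{e:B1}\\
\int(\nu_e-\psi_e)^{\square}\prod_{e'\ne e}\bar\nu_{e'}^{\square}\le\eta.\label{e:B2}
\end{gather}
\item[(II)] For every $e\in\calh$ and all marginals $G,G'$ at $e$ we have
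\begin{equation}\label{e:L}
\|\nu_e-\psi_e\|_{\cut}\le\eta\quad\text{and}\quad\Big|\int(\nu_e-\psi_e)GG'\Big|\le\eta.
\end{equation}
In addition, $\psi_e\ge0$ and $\int\nu_e(V_e-t)_+^2\le\omega(1/t)+\eta$ for every $t>0$.
\item[(III)] For every $e\in\calh$ we have \eqref{e:L}, and $\int|\psi_e|(V_e-t)_+^2\le\omega(1/t)+\eta$ for every $t>0$.
\end{enumerate}
\end{defn}

\section{Statement of the main results}

\noindent 2.1. \textbf{Relative removal lemma.} Our main result is the following.

\begin{thm}\label{t:rem}
Let $n\ge r\ge2$, $C\ge1$ and $0<\ee\le1$, and let $\omega$ be a modulus. There exist $\delta>0$ and a positive integer $k$, depending only on $n,r,\omega,\ee$, and there exists $\eta>0$, depending also on $C$, with the following property. Let $\nu$ be a $(C,\eta,\omega)$-admissible majorant on an $r$-uniform hypergraph system with $n$ vertices. If $0\le f_e\le\nu_e$ for every $e\in\calh$ and $\Lambda(f)\le\delta$, then there are sets $F_e\in\calb_e$ with
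\[ \int_{\bbx\setminus F_e}f_e\le\ee\ \text{ for every }e\in\calh\quad\text{and}\quad\bigcap_{e\in\calh}F_e=\emptyset. \]
Moreover, there are partitions $\calp_{e'}\subseteq\calb_{e'}$ of $\bbx$, indexed by the proper subsets $e'$ of the edges and having at most $k$ cells each, such that every $F_e$ lies in the algebra generated by $\bigcup_{e'\subsetneq e}\calp_{e'}$.
\end{thm}

Every pseudorandom majorant satisfies (III), as we check in Subsection 5.1. So Theorem \ref{t:rem} contains \cite[Theorem 2.2]{DKK}, with no restriction on atoms. The main new content lies in the other two cases. Since $(V_e-t)_+^2\le t^{2-s}V_e^s$ for $s>2$, case (II) shows that for nonnegative models conditions (C1) and (C3) can be replaced by the single bound $\int\nu_eV_e^s\le C$. Here $s>2$ is arbitrary and unrelated to $p$. Expanding the products in \eqref{e:B1} and \eqref{e:B2}, we see that case (I) yields the following.

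\begin{cor}\label{c:two}
Let $1<p\le\infty$ and $C\ge1$. The conclusion of Theorem \ref{t:rem} holds, with constants depending on $n,r,C,p,\ee$, whenever \emph{(P2)} holds with nonnegative models and the upper bound in \emph{(P1)} holds for $\ell=2$.
\end{cor}

Thus the blow-up used in \cite{CFZ} for the model $1$ serves for every uniformly integrable class of nonnegative models.

The difficulty in the proof is that $\psi_eV_e^2$ might be concentrated on a set of small measure. In \cite{DKK} this is excluded by H\"older's inequality, which is the source of the exponent $2q$. We use instead the hypotheses at the \emph{other} edges to approximate $V_e$, in $L_2(\nu_e)$, by a multiple of a bounded marginal. We then apply the hypothesis at $e$ to carry this approximation over to $L_2(\psi_e)$.
\medskip

\noindent 2.2. \textbf{Relative counting lemma.} We say that $\nu$ is \emph{$(\eta,\omega)$-stable} if
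\[ \int\nu_e|G-G'|\le\omega\big(\|G-G'\|_{L_1}+\eta\big) \]
for every $e\in\calh$ and all marginals $G,G'$ at $e$. We say that $\nu$ satisfies the \emph{$(\eta,\omega)$-counting lemma} if
\[ |\Lambda(g)-\Lambda(g')|\le\omega\Big(\max_{e\in\calh}\|g_e-g'_e\|_{\cut}+\eta\Big) \]
for all dominated families $g,g'$. In contrast with \cite[Theorem 7.1]{DKK}, neither family is assumed to be bounded.

\begin{thm}\label{t:count}
For all $n\ge r\ge2$, $C\ge1$ and every modulus $\omega$ there is a modulus $\omega'$ such that the following hold for every $0<\eta\le1$ and every majorant $\nu$.
\begin{enumerate}
\item[(a)] If $\nu$ is $(C,\eta,\omega)$-admissible, then it is $(\eta,\omega')$-stable.
\item[(b)] If $\nu$ is $(\eta,\omega)$-stable, then it satisfies the $(\eta,\omega')$-counting lemma.
\item[(c)] If $\nu$ satisfies the $(\eta,\omega)$-counting lemma, and each $\nu_e$ is within $\eta$ of an $\omega$-integrable function in the cut norm, then $\nu$ is $(\eta,\omega')$-stable.
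\end{enumerate}
\end{thm}

Among the majorants which are close in the cut norm to a uniformly integrable class, stability is therefore necessary and sufficient for the counting lemma. The proof of Theorem \ref{t:rem} applies to all stable majorants of this kind.
\medskip

\noindent 2.3. \textbf{Sharpness.} One might hope that (C2) alone, or \eqref{e:B2} alone, implies the removal lemma. Both statements are false. Call a majorant \emph{$(\delta,\ee)$-bad} if there are $0\le f_e\le\nu_e$ with $\Lambda(f)\le\delta$ such that $\max_e\int_{\bbx\setminus F_e}f_e\ge\ee$ for all sets $F_e\in\calb_e$ with empty intersection.

\begin{thm}\label{t:ex}
Let $\calh$ be the triangle. There is an absolute constant $\ee_0>0$ such that, for all $\delta,\eta>0$, there exist $(\delta,\ee_0)$-bad majorants of each of the following four kinds, on finite spaces whose atoms have measure at most $\eta$.
\begin{enumerate}
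\item[(a)] For any given $1<p\le\infty$, and with $C$ depending only on $p$, conditions \emph{(C1)} and \emph{(C2)} hold with nonnegative models, \eqref{e:B1} holds, and $\int V_e^{2q}\le C$ and $\int\nu_eV_e^2\le C$ for every $e$.
\item[(b)] Condition \eqref{e:B2} holds with $\psi_e\ge0$ and $\|\psi_e\|_{L_p}\le2$, where $p=1+10^{-4}$.
\item[(c)] Conditions \eqref{e:B1} and \eqref{e:B2} hold with $C=2^{13}$ and with signed models such that $\|\psi_e\|_{L_p}\le2$, where $p=1+10^{-4}$.
\item[(d)] Conditions \eqref{e:B1} and \eqref{e:B2} hold with $C=2^{13}$, $\psi_e\ge0$ and $\|\psi_e\|_{L_1}=1$.
\end{enumerate}
\end{thm}

Part (a) settles the range of exponents for every $p$. Suppose that (C2) holds with nonnegative models, and that $\int V_e^\ell\le C$ and $\int\nu_eV_e^s\le C$ for given reals $\ell,s\ge1$. \emph{These hypotheses imply the removal lemma, for all $C$ and $\calh$, if and only if $\ell>2q$ or $s>2$.}

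Parts (b)--(d) show that in case (I) we can drop neither the bound \eqref{e:B1}, nor the positivity of the models, nor their uniform integrability. We do not determine the full range of $p$ for which examples as in (b) and (c) exist.
\medskip

\noindent 2.4. \textbf{Consequences.} In Subsection 7.2 we deduce a relative Szemer\'edi theorem. For nonnegative models it replaces the $\ell k$ variables in the linear forms hypothesis of \cite[Theorem 8.3]{DKK}, which concerns progressions of length $k$, by $2k$ variables.

\section{Background material}

\noindent 3.1. \textbf{The cut norm.} If $u\in L_1(\bbx_e)$ and $0\le h_{e'}\le1$ for all $e'\ne e$, then
\begin{equation}\label{e:cut}
\Big|\int u\,M_e(h)\Big|\le\|u\|_{\cut}.
\end{equation}
Indeed, once the variables outside $e$ are fixed, each $h_{e'}$ depends on a proper subset of the variables in $e$, and it is the average of the indicators of its level sets.
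\medskip

\noindent 3.2. \textbf{Box norms.} For a function $u$ on $\bbx_e$ with $\int|u|^{\square}<\infty$ we have $\int u^{\square}\ge0$, and we set $\|u\|_\square=(\int u^\square)^{1/2^r}$. This quantity satisfies the triangle inequality and the Gowers--Cauchy--Schwarz inequality
\begin{equation}\label{e:GCS}
\Big|\int\prod_{\sigma\in\{0,1\}^e}u_\sigma(x_e^{(\sigma)})\Big|\le\prod_{\sigma\in\{0,1\}^e}\|u_\sigma\|_\square;
\end{equation}
see \cite[Appendix B]{GT2} or \cite[Proposition 2.1]{DKK2}. Clearly $\|u\|_\square\le\|u'\|_\square$ when $|u|\le u'$.
\medskip

\noindent 3.3. \textbf{The dense removal lemma.} We use Tao's theorem \cite{Tao1} in the form recorded in \cite[Theorem 3.4]{DKK}.

\begin{thm}\label{t:dense}
For all $n\ge r\ge2$ and $0<\ee\le1$ there are $\Delta=\Delta(n,r,\ee)>0$ and $k=k(n,r,\ee)$ such that the following holds in every $r$-uniform hypergraph system with $n$ vertices. If $E_e\in\calb_e$ and $\bmu(\bigcap_eE_e)\le\Delta$, then there are $F_e\in\calb_e$ with $\bmu(E_e\setminus F_e)\le\ee$ and $\bigcap_eF_e=\emptyset$ which satisfy the last sentence of Theorem \ref{t:rem}.
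\end{thm}

\section{Regularity lemma}

We need only a weak regularity lemma. The energy in its proof is a variant of that of Scott \cite{Sc}, and the approximation away from the dense cells follows the argument of Conlon, Fox, Sudakov and Zhao \cite{CFSZ} for graphs.

\begin{lem}\label{l:reg}
Let $\omega$ be a modulus, $\zeta\ge1$ and $0<\alpha\le1$. There is $\eta=\eta(r,\omega,\zeta,\alpha)>0$ with the following property. Let $f,\nu_e,\psi_e$ be functions on $\bbx_e$ such that $0\le f\le\nu_e$, $\|\nu_e-\psi_e\|_{\cut}\le\eta$ and $\psi_e$ is $\omega$-integrable. Then there are $0\le g\le f$ and $0\le h\le\zeta$ with
\[ \|g-h\|_{\cut}\le\alpha\quad\text{and}\quad\int(f-g)\le2\omega(2/\zeta)+\alpha. \]
\end{lem}

\begin{proof}
If $\eta\le1$, then $\int f\le b$, where $b=1+\inf_{t>0}(t+\omega(1/t))$. Let $\Phi(t)=t^2$ for $0\le t\le\zeta$ and $\Phi(t)=2\zeta t-\zeta^2$ for $t\ge\zeta$. This function is convex, $0\le\Phi(t)\le2\zeta t$, and
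\begin{equation}\label{e:conv}
\Phi(t)\ge\Phi(s)+\Phi'(s)(t-s)+(s-t)_+^2\one_{[s\le\zeta]}\qquad(s,t\ge0).
\end{equation}
For a finite partition $\calp\subseteq\cut$ let $f_\calp$ be the conditional expectation of $f$, and set $D=[f_\calp\le\zeta]$, $g=f\one_D$ and $h=f_\calp\one_D$.

Suppose that $|\int_A(g-h)|>\alpha$ for some $A=\bigcap_{v\in e}A_v\in\cut$. Refining $\calp$ by the sets $A_v$ gives a partition $\calq\subseteq\cut$ with $|\calq|\le2^r|\calp|$ and $|\int_{A\cap D}(f_\calq-f_\calp)|>\alpha$. As $\int_D(f_\calq-f_\calp)=0$, we get $\int_D(f_\calp-f_\calq)_+>\alpha$. By \eqref{e:conv} and the Cauchy--Schwarz inequality, $\int\Phi(f_\calq)\ge\int\Phi(f_\calp)+\alpha^2$.

Starting from the trivial partition, we therefore reach in at most $2\zeta b/\alpha^2$ steps a partition for which $\|g-h\|_{\cut}\le\alpha$. It has at most $M=2^{2r\zeta b/\alpha^2}$ cells. Take $\eta=\alpha/(2M)$. Then
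\[ \int_{\bbx\setminus D}f\le\int_{\bbx\setminus D}\psi_e+M\eta\le\frac\zeta2\,\bmu(\bbx\setminus D)+\omega(2/\zeta)+\frac\alpha2. \]
Since $\zeta\bmu(\bbx\setminus D)\le\int_{\bbx\setminus D}f$, the second estimate follows.
\end{proof}

\section{Admissible majorants}

\noindent 5.1. \textbf{Comparison with pseudorandom families.} Let $\nu$ be $(C,\eta,p)$-pseudorandom and put $m=|\calh|$. A function between $0$ and $\bar\nu_e$ is the sum of a function between $0$ and $1$ and a function between $0$ and $\nu_e$. So (C2) gives \eqref{e:L} with $4^m\eta$ in place of $\eta$. Note also that $V_e=\sum_{\calg\subseteq\calh\setminus\{e\}}\nu_{e,\calg}$.

If $\ell>2q$, then $s=\ell/q>2$, and H\"older's inequality gives
\[ \int|\psi_e|(V_e-t)_+^2\le t^{2-s}\int|\psi_e|V_e^s\le Ct^{2-s}\|V_e\|_{L_\ell}^s\le Ct^{2-s}\big(2^m(C+1)\big)^s. \]
Otherwise $C=1$, $p=\infty$ and $\ell=2$. Then $\|\nu_{e,\calg}-1\|_{L_2}^2\le3\eta$ by (C1) and (C3), and so $\int|\psi_e|(V_e-t)_+^2\le4^m\eta$ for all $t\ge2^{m-1}$. In both cases (III) holds with the parameter $4^m\eta$ and a modulus depending only on $n,r,C,p$.
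\medskip

\noindent 5.2. \textbf{Basic estimates.} In the rest of this section $\nu$ is $(C,\eta,\omega)$-admissible and $\phi_e=\nu_e-\psi_e$. Implied constants depend only on $n,\calh,C,\omega$. The dependence on $\calh$ is harmless, as there are finitely many hypergraphs on $[n]$. The symbol $o(1)$ denotes a quantity which tends to $0$ as $\eta\to0$, uniformly in the spaces and the functions, when all the other numerical parameters are fixed.

The first lemma uses a weighted box norm of the kind introduced in \cite[Appendix B]{GT2}. It extends the strong linear forms estimate of \cite[Lemma 6.3]{CFZ}.

\begin{lem}\label{l:blow}
Assume \emph{(I)} and fix $e\in\calh$. For every edge $(e',\sigma)$ of the $2$-blow-up let $u_{e',\sigma}$ be a function on $\bbx_{e'}$. Suppose that $|u_{e',\sigma}|\le\bar\nu_{e'}$ for $e'\ne e$, and that $|u_{e,\sigma}|\le\bar\nu_e+\psi_e$. Then
\[ I=\int\prod_{(e',\sigma)}u_{e',\sigma}(x_{e'}^{(\sigma)}) \]
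is $O(1)$. If $u_{e,\mathbf 0}=\phi_e$, where $\mathbf 0=(0,\dots,0)$, then $I=O(\eta^{1/2^r})$.
\end{lem}

\begin{proof}
Let $y$ denote the two copies of the variables outside $e$, and set
\[ W_y(x_e)=\prod_{e'\ne e}\ \prod_{\tau\in\{0,1\}^{e'\setminus e}}\bar\nu_{e'}\big(x_{e'\cap e},x_{e'\setminus e}^{(\tau)}\big)^{2^{-|e\setminus e'|}}. \]
Then $W_y^\square=\prod_{e'\ne e}\bar\nu_{e'}^\square$. Define $\|u\|_e=(\int\|uW_y\|_\square^{2^r}dy)^{1/2^r}$. This quantity satisfies the triangle inequality, and (I) says that $\|\bar\nu_e\|_e^{2^r}\le C$ and $\|\phi_e\|_e^{2^r}\le\eta$. Since $0\le\bar\nu_e+\psi_e\le2\bar\nu_e-\phi_e$, we obtain $\|\bar\nu_e+\psi_e\|_e=O(1)$.

Fix $y$. For $e'\ne e$ the ratio $(u_{e',\sigma}/\bar\nu_{e'})(x_{e'}^{(\sigma)})$ is at most $1$ in absolute value. It is a function of $x_e^{(\rho)}$, where $\rho\in\{0,1\}^e$ agrees with $\sigma$ on $e\cap e'$ and equals $1$ on the nonempty set $e\setminus e'$. In particular $\rho\ne\mathbf 0$. Hence the integrand of $I$ can be written as $\prod_\rho U_\rho(x_e^{(\rho)})$, with $U_{\mathbf 0}=u_{e,\mathbf 0}W_y$ and $|U_\rho|\le(\bar\nu_e+\psi_e)W_y$ for every $\rho$. By \eqref{e:GCS} and H\"older's inequality in $y$,
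\[ |I|\le\|u_{e,\mathbf 0}\|_e\,\|\bar\nu_e+\psi_e\|_e^{2^r-1}. \]
Both assertions follow.
\end{proof}

We shall apply the lemma through the identity
\begin{equation}\label{e:book}
\int u\,M_e(g^0)M_e(g^1)=\int u(x_e^{(0)})\prod_{e'\ne e}\prod_{b=0}^1g^b_{e'}\big(x^{(0)}_{e'\cap e},x^{(b)}_{e'\setminus e}\big).
\end{equation}
The factors on the right sit on distinct edges of the $2$-blow-up, because $e'\setminus e\ne\emptyset$. The unused edges carry the function $1$.

Call a set $P\in\cut$ \emph{allowed} if $P=\bbx$ or if (I) holds.

\begin{lem}\label{l:basic}
For every $e\in\calh$, every allowed set $P$ and all marginals $G,G'$ at $e$,
\begin{gather}
\|\phi_e\|_{\cut}=o(1),\qquad\int_P\phi_eGG'=o(1),\label{e:swap}\\
\int(\nu_e+|\psi_e|)V_e^2=O(1).\label{e:second}
\end{gather}
\end{lem}

\begin{proof}
In cases (II) and (III), \eqref{e:swap} is a hypothesis. In case (I) write $P=\bigcap_{v\in e}A_v$ with $A_v\in\calb_{e\setminus\{v\}}$. In \eqref{e:book}, the factor $\one_{A_v}$ may be placed on the edge $(e,\sigma)$ where $\sigma$ is the indicator of $\{v\}$. Lemma \ref{l:blow} now gives the second estimate in \eqref{e:swap}, and the first is its special case $G=G'=1$.

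It follows that $\int(\nu_e+|\psi_e|)=O(1)$. In case (I) we have $\int\nu_eV_e^2\le C$, by \eqref{e:book} and the fact that $\bar\nu_{e'}\ge1$. The inequality $V_e^2\le2t^2+2(V_e-t)_+^2$, with $t$ fixed so that $\omega(1/t)\le1$, bounds $\int\nu_eV_e^2$ in case (II) and $\int|\psi_e|V_e^2$ in case (III). In each case the other half of \eqref{e:second} follows from \eqref{e:swap}.
\end{proof}

\noindent 5.3. \textbf{Approximating the largest marginal.} The next lemma is the main step.

\begin{lem}\label{l:approx}
Assume \emph{(I)} or \emph{(II)}. For every $\gamma>0$ there is $K=K(n,\calh,C,\omega,\gamma)$ such that, for every $e\in\calh$, there are an allowed set $P$ and a marginal $H\le1$ at $e$ with
\[ \int_{\bbx\setminus P}\nu_e\le\gamma+o(1)\quad\text{and}\quad\int_P\nu_e(V_e-KH)^2\le\gamma+o(1). \]
\end{lem}

\begin{proof}
Write $\calh\setminus\{e\}=\{e_1,\dots,e_{m-1}\}$. For levels $t_1,\dots,t_{m-1}>0$ to be chosen, set
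\[ h_i=1+\min\{\psi_{e_i},t_i\},\qquad\tau_i=(\psi_{e_i}-t_i)_+,\qquad K_i=\prod_{j<i}(1+t_j). \]
Then $\bar\nu_{e_i}=h_i+\tau_i+\phi_{e_i}$. Let $K=K_m$, and let $H$ be the marginal formed from the functions $h_i/(1+t_i)$, which take values in $[0,1]$. For a function $u$ on $\bbx_{e_i}$ put
\[ T_iu=\int u\prod_{j<i}h_j\prod_{j>i}\bar\nu_{e_j}\,d\bmu_{[n]\setminus e}. \]
By telescoping,
\begin{equation}\label{e:tele}
V_e-KH=\sum_i(T_i\tau_i+T_i\phi_{e_i}).
\end{equation}
Since $0\le\tau_i\le\psi_{e_i}$, the Cauchy--Schwarz inequality and \eqref{e:second} give
\begin{equation}\label{e:tau}
\int\tau_iV_{e_i}=O\big(\omega(1/t_i)^{1/2}\big).
\end{equation}
Note that $K_i$ depends only on the levels which precede $t_i$.
\smallskip

\noindent\emph{Case} (I). For each $i$ choose a vertex $v_i\in e\setminus e_i$, and define
\[ U_iu=\int u\prod_{j\ne i,\ v_i\notin e_j}\bar\nu_{e_j}\,d\bmu_{[n]\setminus e}. \]
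This function depends only on the variables in $e\setminus\{v_i\}$, and $\int U_iu\le\int uV_{e_i}$ when $u\ge0$. For $R>0$ let $P_i=[U_i\psi_{e_i}\le R]$ and $P=\bigcap_iP_i\in\cut$. By \eqref{e:second} and Markov's inequality, $\bmu(\bbx\setminus P)=O(1/R)$. So \eqref{e:swap} gives, for every $t>0$,
\[ \int_{\bbx\setminus P}\nu_e\le O(t/R)+\omega(1/t)+o(1). \]
We fix $R$, independently of the levels $t_i$, so that the first assertion holds.

Up to the factor $K_i^2$, the integral $\int\nu_e(T_i\phi_{e_i})^2$ has the form \eqref{e:book}, with $\phi_{e_i}$ on the edge $(e_i,\mathbf 0)$ and on one other edge over $e_i$. Lemma \ref{l:blow}, applied at $e_i$, gives
\begin{equation}\label{e:phi}
\int\nu_e(T_i\phi_{e_i})^2=o(1).
\end{equation}
Next, we have
\[ \int_P\nu_e(T_i\tau_i)^2\le K_i^2\int\one_{P_i}\nu_e\Big(\int\tau_i\prod_{j\ne i}\bar\nu_{e_j}\,d\bmu_{[n]\setminus e}\Big)^2. \]
Expand the integral on the right as in \eqref{e:book}. Let $A$ be the product of the factors which do not involve $x_{v_i}^{(0)}$; these include $\one_{P_i}$ and both copies of $\tau_i$. Let $B$ be the integral over $x_{v_i}^{(0)}$ of the product of the remaining factors. The integral equals $\int AB$, which is at most $(\int A)^{1/2}(\int AB^2)^{1/2}$. By \eqref{e:tau},
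\[ \int A=\int_{P_i}(U_i\tau_i)^2\le R\int U_i\tau_i=O\big(R\,\omega(1/t_i)^{1/2}\big). \]
In $\int AB^2$ we write the second copy of $B$ using the variable $x_{v_i}^{(1)}$, which has not yet appeared. After $\one_{P_i}$ is discarded, all factors again sit on distinct edges of the $2$-blow-up. So $\int AB^2=O(1)$, by Lemma \ref{l:blow} applied at $e_i$. Therefore
\[ \int_P\nu_e(T_i\tau_i)^2=O\big(K_i^2R^{1/2}\omega(1/t_i)^{1/4}\big). \]
Choose $t_1,t_2,\dots$ in turn so that each of these bounds is at most $\gamma/m^2$. The second assertion follows from \eqref{e:tele}, \eqref{e:phi} and the triangle inequality.
\smallskip

\noindent\emph{Case} (II). Take $P=\bbx$. If $0\le u\le\nu_e$ on $\bbx_e$, then there is a marginal $G$ at $e_i$ such that $\int u\,T_iw=K_i\int wG$ for $w=\phi_{e_i}$ and for $w=\tau_i$. Apply this with $u$ equal to the restriction of $\nu_e$ to the set where $T_i\phi_{e_i}$ is positive, or negative, and also with $u=\nu_e$. By \eqref{e:L} and \eqref{e:tau},
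\[ \int\nu_e|T_i\phi_{e_i}|\le2K_i\eta\quad\text{and}\quad\int\nu_e\,T_i\tau_i=O\big(K_i\,\omega(1/t_i)^{1/2}\big). \]
Let $D_+$ and $D_-$ be the positive and negative parts of $V_e-KH$. As $T_i\tau_i\ge0$, identity \eqref{e:tele} gives $\int\nu_eD_-=o(1)$. Since $D_-\le K$, we get $\int\nu_eD_-^2=o(1)$. On the other hand $D_+\le V_e$, so that $D_+\le\min\{D_+,t\}+(V_e-t)_+$ for every $t>0$. Hence
\[ \int\nu_eD_+^2\le2t\int\nu_eD_++2\omega(1/t)+2\eta\le O\Big(t\sum_iK_i\,\omega(1/t_i)^{1/2}\Big)+2\omega(1/t)+o(1). \]
Choosing first $t$, and then $t_1,t_2,\dots$ in turn, we make this at most $\gamma+o(1)$.
\end{proof}

\section{Relative counting lemma}

\noindent 6.1. \textbf{Proof of Theorem \ref{t:count}(a).} We keep the conventions of Subsection 5.2. Fix $\gamma>0$ and $e\in\calh$. We claim that there are $K=K(n,\calh,C,\omega,\gamma)$ and an allowed set $P$ with
\begin{equation}\label{e:tail}
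\int_{\bbx\setminus P}\nu_e\le\gamma+o(1)\quad\text{and}\quad\int_P|\psi_e|(V_e-K)_+^2\le\gamma+o(1).
\end{equation}
In case (III) this holds with $P=\bbx$. In the other cases take $K,P,H$ from Lemma \ref{l:approx}. Using $\psi_e\ge0$ and $H\le1$, and then expanding the square and applying \eqref{e:swap}, we get
\[ \int_P\psi_e(V_e-K)_+^2\le\int_P\psi_e(V_e-KH)^2=\int_P\nu_e(V_e-KH)^2+o(1)\le\gamma+o(1). \]

Now let $G,G'$ be marginals at $e$ and put $D=|G-G'|\le V_e$. By \eqref{e:second} and the Cauchy--Schwarz inequality,
\[ \Big(\int\nu_eD\Big)^2=O\Big(\int_{\bbx\setminus P}\nu_e+\int_P\nu_eD^2\Big). \]
We have $D\le\min\{D,K\}+(V_e-K)_+$. So \eqref{e:swap} and \eqref{e:tail} give, for every $t>0$,
\[ \int_P\nu_eD^2\le\int_P|\psi_e|D^2+o(1)\le2\gamma+2K^2\omega(1/t)+2Kt\|D\|_{L_1}+o(1). \]
Fix $t$ with $K^2\omega(1/t)\le\gamma$. Then $\int\nu_eD=O(\gamma^{1/2})$ as soon as $\|D\|_{L_1}+\eta$ is small enough in terms of $n,\calh,C,\omega,\gamma$. As $\gamma$ is arbitrary, the required modulus exists. \qed
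\medskip

\noindent 6.2. \textbf{Proof of Theorem \ref{t:count}(b).} As in \cite{CFZ,DKK}, we argue by induction on the number of unbounded functions. Define moduli by
\[ \omega_0(t)=t,\qquad\omega_{j+1}(t)=2\omega_j(t)+\omega\big(2\omega_j(t)+t\big). \]
Let $g,g'$ be dominated families which agree except at one edge $e_*$, where their distance in the cut norm is at most $\alpha$. We claim that if at most $j$ of the functions $g_e$ with $e\ne e_*$ fail to be bounded by $1$, then $|\Lambda(g)-\Lambda(g')|\le\omega_j(\alpha+\eta)$.

For $j=0$ this is \eqref{e:cut}. Assume the claim for $j$, and suppose that there are $j+1$ such functions. Let $g_e$ be one of them, and set $G=M_e(g)$ and $G'=M_e(g')$. Replace $g_e$ in both families by $\one_{[G>G']}$, and then by $\one_{[G<G']}$. The inductive hypothesis yields $\|G-G'\|_{L_1}\le2\omega_j(\alpha+\eta)$. By stability,
\[ |\Lambda(g)-\Lambda(g')|\le\int(1+\nu_e)|G-G'|\le\omega_{j+1}(\alpha+\eta). \]
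This proves the claim. Changing one edge at a time, we obtain the counting lemma with the modulus $m\,\omega_{m-1}$, where $m=|\calh|$. \qed
\medskip

\noindent 6.3. \textbf{Proof of Theorem \ref{t:count}(c).} Given $\gamma>0$, choose $\zeta\ge1$ and then $0<\alpha\le1$ so that $\omega(2\omega(2/\zeta)+2\alpha)\le\gamma$ and $\zeta\omega(2\alpha)\le\gamma$. Suppose that $\eta\le\alpha$ is small enough for Lemma \ref{l:reg}. Let $G,G'$ be marginals at $e$, and let $g,h$ be given by that lemma for $f=\nu_e\one_{[G>G']}$. Then
\[ \int f(G-G')\le\int(f-g)G+\Big|\int(g-h)G\Big|+\Big|\int(g-h)G'\Big|+\zeta\|G-G'\|_{L_1}. \]
Each of the first three terms is at most $\gamma$. This follows from the counting lemma for two families which differ only at $e$, where they equal $f-g$ and $0$ for the first term, and $g/\zeta$ and $h/\zeta$ for the other two. Exchanging $G$ and $G'$ and adding, we get $\int\nu_e|G-G'|\le6\gamma+2\zeta\|G-G'\|_{L_1}$. As $\gamma$ is arbitrary, the proof is complete. \qed

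\section{Relative removal lemma}

\noindent 7.1. \textbf{Proof of Theorem \ref{t:rem}.} The deduction follows the scheme of \cite{Tao2,CFZ,DKK}. Choose $\zeta\ge1$ with $2\omega(2/\zeta)\le\ee/8$. Let $\Delta$ and $k$ be given by Theorem \ref{t:dense} for the parameter $\ee/(4\zeta)$, and put
\[ \delta=\tfrac12(\ee/4)^{n^r}\Delta. \]
By parts (a) and (b) of Theorem \ref{t:count}, $\nu$ satisfies the $(\eta,\omega'')$-counting lemma for a modulus $\omega''$ depending only on $n,r,C,\omega$. Choose $0<\alpha\le k^{-2^r}\ee/8$ with $\zeta^{n^r}\omega''(2\alpha)\le\delta$. By \eqref{e:swap}, we may take $\eta\le\alpha$ so small that Lemma \ref{l:reg} applies to every $f_e$. We obtain $0\le g_e\le f_e$ and $0\le h_e\le\zeta$ with
\[ \|g_e-h_e\|_{\cut}\le\alpha\quad\text{and}\quad\int(f_e-g_e)\le\ee/4. \]
The families $g/\zeta$ and $h/\zeta$ are dominated, and so $\Lambda(h)\le\Lambda(g)+\delta\le2\delta$. Hence the sets $E_e=[h_e\ge\ee/4]$ satisfy $\bmu(\bigcap_eE_e)\le\Delta$.

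Let the sets $F_e$ and the partitions be given by Theorem \ref{t:dense}. Then
\[ \int_{\bbx\setminus F_e}h_e\le\ee/4+\zeta\bmu(E_e\setminus F_e)\le\ee/2. \]
The set $\bbx\setminus F_e$ is a disjoint union of at most $k^{2^r}$ members of $\cut$, and therefore $|\int_{\bbx\setminus F_e}(g_e-h_e)|\le\ee/4$. Adding these estimates gives $\int_{\bbx\setminus F_e}f_e\le\ee$. \qed
\medskip

\noindent 7.2. \textbf{Consequences.} Let $k\ge3$, let $X_1=\dots=X_k=\mathbb Z_N$ with the uniform measure, and let $\calh$ consist of the edges $e_j=[k]\setminus\{j\}$. A function $f$ on $\mathbb Z_N$ defines the family $f_{e_j}(x)=f(\sum_i(i-j)x_i)$.

\begin{thm}
Let $k\ge3$, $C\ge1$ and $0<\alpha\le1$, and let $\omega$ be a modulus. There are $c=c(k,\omega,\alpha)>0$ and $\eta=\eta(k,C,\omega,\alpha)>0$ with the following property. If the family defined by $\nu\colon\mathbb Z_N\to[0,\infty)$ is $(C,\eta,\omega)$-admissible, then every $0\le f\le\nu$ with mean at least $\alpha$ satisfies
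\[ \frac1{N^2}\sum_{a,d\in\mathbb Z_N}\prod_{j=1}^kf(a+jd)\ge c. \]
\end{thm}

\begin{proof}
We use the standard argument. The pair $(a,d)=(\sum_iix_i,-\sum_ix_i)$ is uniformly distributed and $f_{e_j}(x)=f(a+jd)$. So the left-hand side is $\Lambda(f)$. Let $c$ be the constant $\delta$ of Theorem \ref{t:rem} for $\ee=\alpha/(2k)$, and let $\eta$ be as in that theorem. Suppose that $\Lambda(f)\le c$, and take the resulting sets $F_{e_j}$.

On the subgroup $[d=0]$ the variable $a$ is uniform, and $f(a)\le\sum_jf_{e_j}\one_{\bbx\setminus F_{e_j}}$. This subgroup projects bijectively onto each $\bbx_{e_j}$. Averaging over it gives $\alpha\le k\ee$, a contradiction.
\end{proof}

\section{Examples}

In this section we prove Theorem \ref{t:ex}, so $\calh=\{12,13,23\}$. A \emph{pattern} is a finite simple tripartite graph in which every edge between the classes $i$ and $j$ carries a function on $X_i\times X_j$. Its \emph{density} is the integral of the product of these functions, with one variable for each vertex. Edges which carry the function $1$ may be deleted. Densities multiply when we take products of systems and tensor products of functions.

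A \emph{book} consists of two triangles with a common edge, its \emph{spine}. Thus $\int f_eM_e(f)^2$ is the density of a book.

\begin{lem}\label{l:bad}
Let $0\le f_e\le\nu_e$ and $0<\Lambda(f)\le\delta$. If $\int f_eM_e(f)^2\le B\Lambda(f)^2$ for every $e$, then $\nu$ is $(\delta,1/(9B))$-bad.
\end{lem}

\begin{proof}
If $\bigcap_eF_e=\emptyset$, then by the Cauchy--Schwarz inequality
\[ \Lambda(f)\le\sum_e\int_{\bbx\setminus F_e}f_eM_e(f)\le B^{1/2}\Lambda(f)\sum_e\Big(\int_{\bbx\setminus F_e}f_e\Big)^{1/2}.\qedhere \]
\end{proof}

The condition on atoms in Theorem \ref{t:ex} can always be met by multiplying each $X_i$ by a large uniform space on which no function depends. We do not mention it again.
\medskip

\noindent 8.1. \textbf{Two building blocks.} The first is a coloured variant of the tensor power example of Sah, Sawhney, Tidor and Zhao \cite{SSTZ}. A related arithmetic construction appears in \cite{Sh}.

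\begin{lem}\label{l:riesz}
Let $A$ be a finite set of colours and let $w\colon A^3\to(0,\infty)$. For all large $N$ there is a finite system with nonnegative functions $\kappa_e^a$ of mean $1$, where $e\in\calh$ and $a\in A$, with the following property. As $N\to\infty$, the density of every pattern carrying these functions tends to the product, over its triangles, of $w(a,b,c)$. Here $a,b,c$ are the colours of the edges of types $12$, $13$, $23$.
\end{lem}

\begin{proof}
By taking products, we may assume that $w=1$ except at one triple $(a_{12},a_{13},a_{23})$, where $w=\exp(t^3)$ with $t\in\mathbb R$. Let $X_i=\{-1,1\}^N$ with the uniform measure. Set $\kappa_e^{a_e}(x,y)=\prod_{l=1}^N(1+tN^{-1/3}x_ly_l)$, and let all the other functions be $1$. When we expand the density in one coordinate, only the subgraphs with all degrees even survive. So the density is $(1+Tt^3/N+O(N^{-4/3}))^N$, where $T$ is the number of triangles with the given colours.
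\end{proof}

We call this the \emph{Riesz system} of $w$. The second block is the \emph{collision system with base $12$} and parameters $L\ge1$ and $0<\beta\le1$. Let $Q=\lceil N/\beta\rceil$, and let $X_1=X_2=[Q]^N$ with the uniform measure. Let $X_3$ be the space of arrays $z\in\{0,L\}^{[N]\times[Q]}$ with independent entries of mean $1$. The \emph{side function}, on both $X_1\times X_3$ and $X_2\times X_3$, is
\[ \xi(x,z)=\prod_{l=1}^Nz_{l,x_l}. \]
The \emph{base function}, on $X_1\times X_2$, is $\one_{[J\ge1]}$, where $J(x,y)=|\{l:x_l=y_l\}|$. Note that $\int\xi(x,z)\xi(y,z)\,dz=L^{J(x,y)}$. The systems with bases $13$ and $23$ are defined by symmetry.

\begin{lem}\label{l:coll}
Let $F$ be a pattern carrying the side and base functions. For distinct vertices $u,v$ in the union of the two base classes, let $d(u,v)$ be the number of their common neighbours in the third class. As $N\to\infty$, the density of $F$ tends to
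\begin{equation}\label{e:coll}
\prod_{\{u,v\}}\exp\big(\beta(L^{d(u,v)}-1)\big)\prod_{uv\in F}\big(1-\exp(-\beta L^{d(u,v)})\big),
\end{equation}
where the first product is over all such pairs and the second over the base edges.
\end{lem}

\begin{proof}
Put $\one_{[J=0]}$ on a set $S$ of base edges and delete the other base edges. The density is then the $N$-th power of an average over one coordinate $l$. In this coordinate, integrate first over the third class. The result is $1$ if the values at the base vertices are distinct. If only the values at $u$ and $v$ coincide, the result is $L^{d(u,v)}\one_{[uv\notin S]}$. This event has probability $Q^{-1}+O(Q^{-2})$, and the remaining possibilities have probability $O(Q^{-2})$. So the density tends to
\[ \prod_{\{u,v\}}\exp\big(\beta(L^{d(u,v)}-1)\big)\prod_{uv\in S}\exp(-\beta L^{d(u,v)}). \]
Inclusion--exclusion over $S$ gives \eqref{e:coll}.
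\end{proof}

Below, $N$ is always chosen last, so that each of the finitely many densities we use is as close to its limit as we need. Implied constants are absolute.
\medskip

\noindent 8.2. \textbf{Proof of Theorem \ref{t:ex}(a).} We start from a two-coloured majorant in which one colour spans few triangles. Its local linear forms deviate from those of the function $1$, and we cancel the deviation by terms supported on sets where the marginals are large.

Let $0<\theta<1$, let $L$ be large and set $\beta=L^{-2q}$, so that $\beta L^2\le1$. Our system is the product of the following $28$ factors. The first is the Riesz system of $w(a,b,c)=1+\theta abc$ on $A=\{-1,1\}$. The others are indexed by the pairs $(e,R)$, where $e\in\calh$ and $R$ assigns a nonempty set $R_{e'}\subseteq A$ to each $e'\ne e$. The factor $(e,R)$ is the collision system with base $e$ and parameters $L,\beta$. Let $\chi_{e,R}$ be its base function divided by $1-\exp(-\beta L^2)$.

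For $a\in A$ let $\lambda_e^a$ be the product of $\kappa_e^a$ and of the side functions on $e$ of all factors $(e',R)$ with $e'\ne e$ and $a\in R_e$. We also set $\lambda_e^0=1$, and we extend the formula for $w$ to the colour $0$. Define $\gamma(\{1\})=\gamma(\{-1\})=2$ and $\gamma(A)=-1$. Then
\begin{equation}\label{e:gamma}
\sum_{S\subseteq A:\ b,b'\in S}\gamma(S)=bb'\qquad(b,b'\in\{-1,0,1\}).
\end{equation}
Put $\gamma(R)=\prod_{e'\ne e}\gamma(R_{e'})$ and
\[ \nu_e=\frac{\lambda_e^1+\lambda_e^{-1}}2+\theta^2\!\!\sum_{\gamma(R)<0}\!|\gamma(R)|\,\chi_{e,R},\qquad\psi_e=1+\theta^2\!\!\sum_{\gamma(R)>0}\!\gamma(R)\,\chi_{e,R}. \]

After the normalization, an edge which carries $\chi_{e,R}$ and has $d(u,v)=d$ contributes $(1-\exp(-\beta L^d))/(1-\exp(-\beta L^2))$ to the second product in \eqref{e:coll}. This is $1$ if $d=2$, and at most $2/L$ if $d\le1$. We deduce two facts about patterns contained in $K_{2,2,2}$ which carry the functions $\lambda_e^a$ and $\chi_{e,R}$.
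\begin{enumerate}
\item[(F1)] The density is $O(1)$ in each factor.
\item[(F2)] If an edge carries $\chi_{e,R}$ and has $d(u,v)\le1$ in the factor $(e,R)$, then the density in that factor is $O(1/L)$.
\end{enumerate}

\noindent\emph{The moment conditions.} Fact (F1) gives \eqref{e:B1} and the bound on $\int\nu_eV_e^2$. For (C1), keep only the terms $\lambda_e^{\pm1}$ in $\nu_e$. Each collision factor then has limiting density at least $1$, and the average of $w$ over $A^3$ is $1$. Next, $\|\chi_{e,R}\|_{L_p}=O(\beta^{1/p-1}L^{-2})=O(1)$, so $\|\psi_e\|_{L_p}=O(1)$.

The function $V_e$ is a bounded linear combination of $O(1)$ tensor products, and we bound the $L_{2q}$ norm of each component. In a factor with base $e$ the component is $1$ or $L^J$, and $\int L^{2qJ}\le\exp(\beta L^{2q})=\exp(1)$. In any other factor its moment of order $j=\lceil2q\rceil$ is the density of a pattern on $K_{2,j}$. The limit of this density is $1$ in the Riesz factor. In a collision factor it is at most $\exp((j+1)^2\beta L)$, because the third class has only one vertex. So $\int V_e^{2q}$ is bounded in terms of $p$.
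\smallskip

\noindent\emph{Condition} (C2). By symmetry we may take $e=12$. Indicators of rectangles are marginals, so it suffices to show that
\begin{equation}\label{e:goal}
\int(\nu_{12}-\psi_{12})GG'=O(L^{-1/2})
\end{equation}
for all marginals $G,G'$. This integral is the density of a book with spine $xy$ and further vertices $z,z'$. By linearity, we may assume that each of the four nonnegative functions on $xz,yz,xz',yz'$ is bounded by a single function $\lambda_{e'}^a$ or $\chi_{e',R}$. If a bound $\chi_{e',R}$ occurs, then $\int(\nu_{12}+\psi_{12})GG'=O(1/L)$ by (F1) and (F2). So let the bounds be $\lambda_{13}^b,\lambda_{23}^c,\lambda_{13}^{b'},\lambda_{23}^{c'}$, with $b,c,b',c'\in\{-1,0,1\}$.

\begin{claim}\label{cl:one}
Work in a single factor. Let $G,G'$ be formed from nonnegative functions bounded by the components of these four bounds in that factor. Then $\int(u-\rho)GG'=O(L^{-1/2})$ in each of the following cases.
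\begin{enumerate}
\item[(i)] The factor is the Riesz system, $u=\kappa_{12}^a$ and $\rho=w(a,b,c)w(a,b',c')$.
\item[(ii)] The factor is $(12,R)$ and $u=\chi_{12,R}$. Here $\rho=1$ if $b,b'\in R_{13}$ and $c,c'\in R_{23}$, and $\rho=0$ otherwise.
\item[(iii)] The factor has base $13$ or $23$, $u$ is its side function on $12$, and $\rho=1$.
\end{enumerate}
\end{claim}

\begin{proof}
Case (ii) with $\rho=0$ is (F2). Let $v_1(x,z,z')$ be the product of the two bounds at $x$, and $v_2(y,z,z')$ the product of the two bounds at $y$. Apply the Cauchy--Schwarz inequality twice, doubling first $y$ and then $x$. By (F1), the fourth power of $\int(u-\rho)GG'$ is at most a constant times
\[ \int\prod_{i,j\in\{0,1\}}\big(u(x_i,y_j)-\rho\big)\prod_{i\in\{0,1\}}v_1(x_i,z,z')\,v_2(y_i,z,z'). \]
In case (i), and in case (ii) with $\rho=1$, adding an edge $x_iy_j$ carrying $u$ multiplies the limiting density by exactly $\rho$. So this integral tends to $0$ as $N\to\infty$.

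In case (iii) we may assume that the base is $13$. Then the bounds at $x$ equal $1$. By one application of the Cauchy--Schwarz inequality, the square of $\int(u-1)GG'$ is at most a constant times
\[ \int\Big|\int(\xi(x_0,y)-1)(\xi(x_1,y)-1)\,v_2(y,z,z')\,dy\Big|. \]
The inner integral has the form $I_1-I_2-I_3+I_4$, where each $I_j$ is the average over $y$ of a product of at most four side functions. Each $I_j$ is pointwise at least $1$, and it has mean $1+O(\beta L)$ by \eqref{e:coll}. So the last display is $O(\beta L)=O(1/L)$.
\end{proof}

We return to the product system. Fix the coordinates of $x,y,z,z'$ in all factors but one. Up to scalar multiples, the four functions then satisfy the hypothesis of Claim \ref{cl:one}, and so the component of the spine in the remaining factor can be replaced by $\rho$. Integration over the fixed coordinates multiplies the error by a product of densities, which is $O(1)$ by (F1). Treating the factors one at a time, and using \eqref{e:gamma}, we obtain
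\begin{align*}
\int\frac{\lambda_{12}^1+\lambda_{12}^{-1}}2\,GG'&=(1+\theta^2bcb'c')\int GG'+O(L^{-1/2}),\\
\sum_R\gamma(R)\int\chi_{12,R}\,GG'&=bcb'c'\int GG'+O(L^{-1/2}).
\end{align*}
Since $\nu_{12}-\psi_{12}=\frac12(\lambda_{12}^1+\lambda_{12}^{-1})-1-\theta^2\sum_R\gamma(R)\chi_{12,R}$, this proves \eqref{e:goal}.
\smallskip

\noindent\emph{Failure of removal.} Let $f_e=\frac12\lambda_e^{-1}$. By Lemmas \ref{l:riesz} and \ref{l:coll}, $\Lambda(f)$ lies between two absolute positive multiples of $1-\theta$, and $\int f_eM_e(f)^2=O((1-\theta)^2)$. Choose $\theta$ close to $1$, then $L$ large, and finally $N$. Lemma \ref{l:bad} completes the proof. \qed
\medskip

\noindent 8.3. \textbf{Proof of Theorem \ref{t:ex}(b)--(d).} Fix $0<\theta<1$ with $2\theta^3\le\delta$. For (d), take the Riesz system with one colour and $w=\theta^3$, and let $\nu_e=\psi_e=f_e=\kappa_e$. Each of the $2^{12}$ patterns in the expansion of \eqref{e:B1} has limiting density at most $1$, and Lemma \ref{l:bad} applies with $B=2$.

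For (b) and (c) the colours are points $a=(a_1,a_2)$ of $\mathbb R^2$, and
\[ w(a,b,c)=1+a_1b_1c_1+a_2b_2c_2. \]
Let $L\ge3/\theta^2$ be large, and set
\[ a_\circ=(0,0),\qquad a_*=(-1,\theta),\qquad\Gamma=\{L,2L,3L\}\times\{L^2,2L^2,3L^2\}. \]
Then $w(a_*,a_*,a_*)=\theta^3$. On every other triple from $\Gamma\cup\{a_*\}$ we have $|a_1b_1c_1|\le a_2b_2c_2$, and so $1\le w=O(L^6)$. By Lagrange interpolation on $\Gamma$, there are reals $t_a$ such that
\begin{equation}\label{e:lag}
P(a_*)-P(a_\circ)-\sum_{a\in\Gamma}t_aP(a)=0
\end{equation}
for every polynomial $P$ of degree at most $2$. The Lagrange basis polynomials are fixed polynomials in $a_1/L$ and $a_2/L^2$, and $t_a$ is the difference between the values of one of them at $a_*$ and at $a_\circ$. Hence $t_a=O(1/L)$.

For (b) let $\Gamma'=\{a\in\Gamma:t_a>0\}$, and for (c) let $\Gamma'=\Gamma$. Put $A=\{a_*\}\cup(\Gamma\setminus\Gamma')$ and $\beta=L^{-61}$. Our system is the product of the Riesz system of $w$ on $A$ and of the following collision systems. For each colouring of the triangle in which one edge $e$ has its colour in $\Gamma'$ and the other two have colours in $A$, we take a system with base $e$. Its parameters are the value of $w$ on this colouring, and $\beta$.

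For $a\in A$ let $\lambda_e^a$ be the product of $\kappa_e^a$ and of the side functions on $e$ of all factors in which $e$ has colour $a$. For $a\in\Gamma'$ let $\lambda_e^a$ be the product of the base functions, each divided by $1-\exp(-\beta)$, of all factors in which $e$ has colour $a$. Set $\lambda_e^{a_\circ}=1$ and
\[ \nu_e=\lambda_e^{a_*}-\sum_{a\in\Gamma\setminus\Gamma'}t_a\lambda_e^a,\qquad\psi_e=1+\sum_{a\in\Gamma'}t_a\lambda_e^a. \]
Then $\nu_e\ge\lambda_e^{a_*}\ge0$, and in (b) also $\psi_e\ge0$. For $a\in\Gamma'$, the function $\lambda_e^a$ is a tensor product of at most $100$ functions, each of $L_p$ norm $O(\beta^{-1/q})$. As $q=10001$, we get $\|\psi_e\|_{L_p}\le1+O(L^{-1+6100/q})\le2$ for large $L$.

Consider a pattern on $K_{2,2,2}$ which carries the functions $\lambda_e^a$, and in which colours from $\Gamma'$ occur between only one pair of classes. By Lemmas \ref{l:riesz} and \ref{l:coll}, its density is
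\begin{equation}\label{e:dens}
\big(1+O(\beta L^{12})\big)\prod_{\text{triangles}}w.
\end{equation}
There are eight triangles, so the absolute error is $O(\beta L^{60})=O(1/L)$.

Now expand \eqref{e:B2}, and fix the colours of the eight edges which are not of type $e$. Each triangle contains exactly one edge of type $e$, and each of these four edges lies in two triangles. So the sum of the main terms over the colours of these four edges is a product of four copies of the left-hand side of \eqref{e:lag}, with polynomials of the form $P(a)=w(a,b,c)w(a,b',c')$. This product vanishes, and therefore the integral in \eqref{e:B2} is $O(1/L)$.

In (c) we have $\nu_e=\lambda_e^{a_*}$, and \eqref{e:dens} gives \eqref{e:B1} with $C=2^{13}$. In both cases \eqref{e:dens} shows that, for large $L$, Lemma \ref{l:bad} applies to $f_e=\lambda_e^{a_*}$ with $B=2$. \qed

\end{document}
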